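\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\PP{\mathbb P}
\def\cA{\mathcal A}\def\cG{\mathcal G}\def\cI{\mathcal I}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\Jac{\operatorname{Jac}}\def\Spec{\operatorname{Spec}}

\title[Milnor-Type Formulas without Free Divisors]{Milnor-Type Formulas without Free Divisors: Vanishing Topology for Sections of Arbitrary Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Damon and Pike expressed the singular Milnor numbers of small matrix singularities as alternating sums of lengths of modules. We give formulas by lengths for nonlinear sections of every analytic variety, on every ICIS. For an arbitrary hypersurface in $\C^N$, one length suffices once the source has dimension at least $2N-4$. From dimension $2N-2$ on, the formula has the shape of Milnor's Jacobian formula. Examples show that a bound linear in $N$ is necessary. For general, symmetric and skew-symmetric matrices of every size and rank, no bound is needed. We also compute the individual Betti numbers of the singular Milnor fiber, up to constants independent of the section.
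\end{abstract}
\maketitle

\section*{Introduction}
Let $\cV,0\subset\C^N,0$ be an analytic germ, and let $f_0\colon\C^n,0\to\C^N,0$ be transverse to it off $0$. The inverse image $\cV_t$ of $\cV$ under a generic perturbation of $f_0$ is the \emph{singular Milnor fiber}. For a hypersurface $\cV=H^{-1}(0)$, it has the homotopy type of a bouquet of $\mu_\cV(f_0)$ spheres. If $\cV$ is an $H$--holonomic free divisor, this \emph{singular Milnor number} is the length of a module built from $f_0$ and its first derivatives \cite{DM,D}.

Damon and Pike \cite{DP} reached certain determinantal varieties, which are not free, by surrounding them with free divisors $\cW_i$ on linear subspaces. Their formulas
\begin{equation}\label{e:DP}
\mu_\cV(f_0)=\sum_i a_i\,\mu_{\cW_i}(f_0)
\end{equation}
are integer combinations of lengths. They cover symmetric matrices of sizes $2$ and $3$, general $2\times2$ matrices, skew-symmetric $4\times4$ matrices and, for the Euler characteristic, $2\times3$ matrices. They remain valid when the source is an isolated complete intersection singularity (ICIS).

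Goryunov \cite{Go} later identified $\mu_\cV$ with a Tjurina number for special classes of matrix germs of any size. For arbitrary germs there are formulas by polar multiplicities and multiplicities of pairs of modules \cite{GGR,LNS}. Closest to the present work are those of Zach \cite{Z2,Z3}, who obtains stratified Morse numbers on any space as Euler characteristics of complexes on Nash modifications. To turn a formula of this kind into the length of one module, one needs a vanishing theorem. We shall construct complexes for which such a theorem holds.

Our main result, Theorem~\ref{T:hyp}, assumes neither freeness, nor holonomicity, nor homogeneity. To \emph{every} hypersurface $\cV=H^{-1}(0)\subset\C^N$ it attaches ideals $I_0,I_1,\dots$ of $\cO_{\C^N,0}$ such that
\begin{equation}\label{e:Jac}
\mu_\cV(f_0)=\dim_\C\frac{I_{N-1}\,\cO_{\C^n,0}}{\Jac(H\circ f_0)\cdot I_{N-2}\,\cO_{\C^n,0}}\qquad\text{for } n\ge 2N-2 .
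\end{equation}
Here the ideals are extended along $f_0$, and $\Jac$ is the ideal of partial derivatives. Already for $n\ge2N-4$ there is a \emph{Milnor module}: a Cohen--Macaulay module on the space of $1$--jets whose pull-back by the jet of $f_0$ has length $\mu_\cV(f_0)$. For the remaining $n$ we obtain an explicit alternating sum of lengths. All of this has a version on an ICIS.

In \S\ref{S:var} we allow $\cV$ to be any variety. We express $\chi(\cV_t)$ as an integer combination of lengths. We do the same for each Betti number of $\cV_t$, up to a constant independent of $f_0$.

In \S\ref{S:mat} we show that no bound on $n$ is needed for matrices. For the determinant and the Pfaffian of any size, \eqref{e:DP} can be replaced by one length. For every rank variety of each of the three types, there is a closed formula with binomial coefficients. Our modules take the place of the $\cW_i$; they are in general not determinantal.

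One would like every hypersurface to have a Milnor module for every $n$. This holds for $N\le3$, but we disprove it in general in \S\ref{S:ex}. Let $n_0(N)$ be the least integer such that all hypersurfaces in $\C^N$ have Milnor modules for all $n\ge n_0(N)$. Our results give
\begin{equation}\label{e:n0}
N-13\le n_0(N)\le 2N-4\qquad(N\ge20).
\end{equation}
We have not determined the exact value of $n_0(N)$.

\section{Outline of the Method}\label{S:out}
\subsection{Cohen--Macaulay Modules in Place of Free Divisors}
Let $R=\cO_{\C^N,0}$, with coordinates $y_i$, and let $A=R[\xi_1,\dots,\xi_N]$, graded by degree in $\xi$. A finitely generated graded $A$--module $\cM$ has conic support in $T^*U$, for a small neighborhood $U$ of $0$. We call $\cM$ \emph{Cohen--Macaulay (CM) of codimension $g$} if its support has codimension $g$ and its minimal graded free resolution $F_\bullet$ has length $g$. We say that the pair $(i,d)$ \emph{occurs} in $\cM$ if $A(-d)$ is a summand of $F_i$.

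For a hypersurface $\cV=H^{-1}(0)$, consider the relative conormal variety
\[
C_H=\overline{\{(y,\tau\,dH(y)) : H(y)\ne0,\ \tau\in\C\}}\subset T^*U ,
\]
which has codimension $N-1$. The singular Milnor number is an intersection number with $C_H$. For an $H$--holonomic free divisor, $C_H$ is the complete intersection defined by the symbols of a basis of $\operatorname{Derlog}(H)$, so only pairs with $i=d$ occur. We shall see that much less is enough. Any CM module with cycle $[C_H]$ gives a length formula, provided $i-d$ stays in an interval which is short compared with $n$.

\subsection{$2\times2$ Symmetric Matrices}
For $H=y_1y_3-y_2^2$, the variety $C_H$ is defined by the maximal minors of the matrix with rows $\xi$ and $dH$. Its coordinate ring has the resolution
\[
0\to A(-1)\oplus A(-2)\to A(-1)^3\to A ,
\]
so $0\le i-d\le1$. Corollary~\ref{C:len} below, with $k=1$, then identifies $\mu_\cV(f_0)$ with the $\cK_{H,e}$--codimension of $f_0$ for $n\ge2$. The case $n=2$ is in \cite{GM}.

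In general we do not use the coordinate ring of $C_H$. The argument has three parts.
\begin{itemize}
\item In \S\ref{S:top} we express the vanishing topology through intersection numbers.
\item In \S\ref{S:len} we give conditions on the pairs $(i,d)$ under which these numbers are lengths.
\item In \S\S\ref{S:hyp}--\ref{S:mat} we obtain suitable modules as direct images of Koszul complexes on resolutions. The bounds on $(i,d)$ come from vanishing theorems for differential forms.
\end{itemize}

\section{Singular Milnor Fibers and Intersection Numbers}\label{S:top}
Fix a Whitney stratification $\{S_\alpha\}$ of $U$ in which $\cV\ne U$ is a union of strata, $U\setminus\cV$ is a stratum, and each $\overline S_\alpha$ is irreducible at $0$. Let $X$ be an ICIS of dimension $\delta=n-p\ge1$, defined by $\varphi\colon\C^n,0\to\C^p,0$. We allow $p=0$, and then $\mu(\varphi)=0$. We always assume that $f_0|X$ is transverse to the strata off $0$.

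A subscript $t$ on a map means that a small generic affine map has been added to it. For a Milnor ball $B_\varepsilon$, put
\[
X_t=\varphi_t^{-1}(0)\cap B_\varepsilon,\qquad \cV_t=X_t\cap f_t^{-1}(\cV).
\]
Then $\cV_t$ is the singular Milnor fiber of \cite[\S3]{DP}, and we write $\tilde\chi_{\varphi,\cV}(f_0)=\chi(\cV_t)-1$. If $\cV$ is a hypersurface, $\cV_t$ is up to homotopy a bouquet of $\mu_{\varphi,\cV}(f_0)$ spheres of dimension $\delta-1$ \cite{D}.

\subsection{Intersection Numbers and Milnor Modules}
Let $\cM$ be CM of codimension $g$, and let $r\ge0$ satisfy
\begin{equation}\label{e:delta}
\delta=g+n-r-N+1 .
\end{equation}
Let $L$ be an $(r+N)\times n$ matrix of indeterminates, and put $\zeta=(\eta_1,\dots,\eta_r,\xi_1,\dots,\xi_N)$. Let $\cK$ be the tensor product of $F_\bullet\otimes_AR[L][\zeta]$ with the Koszul complex on the $n$ entries of $\zeta L$.

On $\PP=\operatorname{Proj}R[L][\zeta]$, these entries cut out a vector bundle over $\operatorname{Proj}R[\zeta]$. Hence the sheafification of $\cK$ resolves a sheaf $\cG$, the pull-back of $\cM[\eta]$ to this bundle. The support of $\cG$ has codimension $g+n$, so its image $\Sigma$ in the jet space $\Spec R[L]$ has codimension at least $\delta$. Let $[\Sigma]$ be the direct image of the cycle of $\cG$.

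A germ $F=(\Phi,f_0)\colon\C^n,0\to\C^{r+N},0$ gives a map $jF=(f_0,dF)|X$ to the jet space. If $(jF)^{-1}\Sigma\subset\{0\}$, we define
\[
I(\cM;F,X)=\chi\big(\mathbf L(jF)^*\mathbf R\Gamma(\PP,\cG(k))\big).
\]
This is the usual intersection number of $jF$ with $[\Sigma]$. It makes sense for any complete intersection $X$ of dimension $\delta$, and it is conserved when $F$ and $X$ are deformed. It does not depend on $k$, and it depends only, and additively, on the cycle of $\cM$.

\begin{Definition}
A \emph{Milnor module} is a finitely generated $R[L]$--module $\cN$ of projective dimension at most $\delta$, supported in $\Sigma$, whose cycle is $[\Sigma]$.
\end{Definition}

We shall often use the acyclicity lemma. Over a CM ring, a complex of finite projective modules in homological degrees $0,\dots,m$, with homology supported in codimension at least $m$, is a resolution. Applied over $\cO_{X,0}$, it shows that a Milnor module satisfies
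\begin{equation}\label{e:mm}
I(\cM;F,X)=\dim_\C(jF)^*\cN .
\end{equation}

\subsection{Counting Critical Points}
Adding affine maps to $F$ produces every $1$--jet at every point. So, by Sard's theorem, the perturbed map $(x,[\zeta])\mapsto(jF_t(x),[\zeta])$, for $x\in X_t$, meets the support of $\cG$ transversely and only at general points. This reduces the next two lemmas to standard Morse theory.

\begin{Lemma}\label{L:hyp}
Suppose that $\cV=H^{-1}(0)$ and that $\cM$ has cycle $[C_H]$. Then, with $r=p$,
\[
I(\cM;(\varphi,f_0),X)=\mu_{\varphi,\cV}(f_0)+\mu(\varphi).
\]
\end{Lemma}
\begin{proof}
A Whitney stratification satisfies Thom's condition $a_H$ \cite{BMM}. Thus the covectors of $C_H$ over $\cV$ are conormal to the strata. By transversality, $(jF)^{-1}\Sigma$ meets $f_0^{-1}(\cV)$ at most in $0$. Its other points are critical points of $H\circ f_0|X$ with nonzero value, and by curve selection there are none near $0$. So the intersection number is defined. It counts the critical points of $H\circ f_t$ on $X_t\setminus\cV_t$, all of which are nondegenerate.

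By $a_H$, the small levels of $H\circ f_t$ are transverse to $\partial B_\varepsilon$. Hence, up to homotopy, $X_t$ is obtained from $\cV_t$ by attaching one $\delta$--cell for each of these points \cite{Si,D}. Their number is therefore $(-1)^\delta(\chi(X_t)-\chi(\cV_t))=\mu(\varphi)+\mu_{\varphi,\cV}(f_0)$.
\end{proof}

Next let $P$ be a perverse sheaf, constructible for $\{S_\alpha\}$, with characteristic cycle $CC(P)=\sum m_\alpha[\overline{T^*_{S_\alpha}U}]$. Let $X'=X\cap\psi^{-1}(0)$ be an ICIS of dimension $\delta-1$ on which $f_0$ is again transverse off $0$. Let $c_\alpha$ be the number of critical points of $\psi_t$ on $X_t\cap f_t^{-1}(S_\alpha)$. We define the \emph{L\^e--Greuel number}
\[
\lambda(P;X,X')=\sum_\alpha m_\alpha c_\alpha .
\]

\begin{Lemma}\label{L:LG}
The group $H^i(X_t,X'_t;f_t^*P)$ vanishes for $i\neq\delta-N$, and has dimension $\lambda(P;X,X')$ for $i=\delta-N$. If $\cM$ has cycle $CC(P)$, then, with $r=p+1$,
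\[
\lambda(P;X,X')=I(\cM;(\varphi,\psi,f_0),X).
\]
\end{Lemma}
\begin{proof}
By curve selection, the stratified critical points of $\psi$ on $X\setminus\{0\}$ near $0$ lie on $X'$. Transversality on $X'$ shows that there are none. Thus $\psi_t$ is a stratified Morsification of an isolated critical point. The complex $f_t^*P[\delta-N]$ is perverse on $X_t$, and its Morse group at a critical point over $S_\alpha$ has dimension $m_\alpha$ and lies in degree $0$. Stratified Morse theory \cite{GMac,Sch} gives the first assertion.

At a point of $(jF)^{-1}\Sigma$ there is a nontrivial relation $\eta\,d\varphi+\eta'd\psi+\xi\,df_0=0$, with $\xi$ conormal to the stratum. Off $0$, transversality forces $\eta'\neq0$, so the point is a stratified critical point of $\psi$. Hence the intersection number is defined. The same argument on $X_t$ shows that it counts the critical points of $\psi_t$ with multiplicities $m_\alpha$.
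\end{proof}

Cutting by generic hyperplanes through $0$ gives a flag $X=X^\delta\supset\dots\supset X^0$ to which the lemma applies. Write $\lambda_j(P)=\lambda(P;X^j,X^{j-1})$. If $P$ is supported in $\cV$, then $f_t(X^0_t)$ misses its support, and so
\begin{equation}\label{e:flag}
\chi(X_t,f_t^*P)=\sum_{j=1}^\delta(-1)^{j-N}\lambda_j(P).
\end{equation}

\section{Intersection Numbers as Lengths of Modules}\label{S:len}
We keep the notation of \S\ref{S:top}, but here $X$ may be any complete intersection of dimension $\delta$. Define
\begin{equation}\label{e:Nk}
N_k(\cM;F,X)=\Big(\cM\otimes_R\cO_{X,0}[\eta]\Big/\Big(\zeta\cdot\frac{\partial F}{\partial x_1},\dots,\zeta\cdot\frac{\partial F}{\partial x_n}\Big)\Big)_k ,
\end{equation}
where the subscript denotes the part of degree $k$ in $\zeta$. For an $H$--holonomic free divisor, $N_1$ is the determinantal module used in \cite{DP}.

\subsection{A Criterion for a Single Length}
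\begin{Thm}\label{T:len}
Let $\cM$ be CM of codimension $g$, and let $k$ be an integer. Suppose that every pair $(i,d)$ occurring in $\cM$ satisfies
\begin{enumerate}
\item[(a)] $i-d\le\delta-k$ if $d\le k$;
\item[(b)] $i-d\ge-k-1$ if $d\ge k+g+1-\delta$.
\end{enumerate}
Then $\cN=H^0(\PP,\cG(k))$ is a Milnor module. If \textup{(b)} holds with $1-k$ in place of $-k-1$, then $(jF)^*\cN=N_k(\cM;F,X)$.
\end{Thm}

\begin{Corollary}\label{C:len}
\begin{enumerate}
\item Suppose that $-a\le i-d\le b$ for all pairs which occur. Then a Milnor module exists for $\delta\ge a+b-1$, and
\[
I(\cM;F,X)=\dim_\C N_k(\cM;F,X)\qquad\text{for } a<k\le\delta-b .
\]
\item Suppose that, for some integer $c$, all pairs which occur satisfy
\begin{equation}\label{e:band}
2d-g+c\le i\le2d+c .
\end{equation}
Then a Milnor module exists for every $\delta$. It is given by $k=\lfloor(\delta-c)/2\rfloor$.
\end{enumerate}
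\end{Corollary}

\begin{Remark}
Taking direct images of twisted Koszul complexes is Kempf's construction of the Eagon--Northcott complexes \cite{W}. Related constructions are used for residual intersections in \cite{Ha,CNT}.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T:len} and Corollary~\ref{C:len}]
The sheafification of $\cK(k)$ consists of line bundles $\cO(k-d-j)$ in homological degree $i+j$, where $(i,d)$ occurs and $0\le j\le n$. The cohomology of such a bundle is free over $R[L]$, and it is nonzero in only two cases.

If $d+j\le k$, there is an $H^0$, which contributes in homological degree $i+j$. Here $d\le k$, so (a) gives
\[
0\le i+j\le i-d+k\le\delta .
\]

If $d+j\ge k+r+N$, there is an $H^{r+N-1}$, which contributes in degree $i+j-r-N+1$. This is at most $g+n-r-N+1=\delta$, and at least $i-d+k+1$. Since $d\ge k+r+N-n=k+g+1-\delta$, the latter number is nonnegative by (b).

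Thus $\mathbf R\Gamma(\PP,\cG(k))$ is represented by a free complex in homological degrees $0,\dots,\delta$. Its homology is supported in $\Sigma$, so by the acyclicity lemma it resolves $\cN$. Over a point of codimension $\delta$ the support of $\cG$ is finite, so $\cN$ has cycle $[\Sigma]$.

Under the stronger hypothesis, the contributions of the second kind lie in degrees $\ge2$. They make up the cone of the natural map $\cK_k\to\mathbf R\Gamma(\PP,\cG(k))$, where $\cK_k$ is the strand of internal degree $k$. Hence $\cN=H_0(\cK_k)$, and its pull-back is \eqref{e:Nk}.

For (1), the theorem applies when $a-1\le k\le\delta-b$, and its stronger form applies when also $k>a$. For (2), we have $i-d\le k+c$ in the range of (a), and $i-d\ge k+1-\delta+c$ in the range of (b). So both conditions hold when $\delta-c-2\le2k\le\delta-c$.
\end{proof}

\subsection{Completion by Coordinate Hyperplanes}
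Adjoining normal crossings in new variables raises $\delta$ without changing the values of $i-d$. An addition-deletion argument, in the spirit of \cite{DP}, then treats all $\delta$ at once.

Suppose that $-a\le i-d\le b$ for all pairs occurring in $\cM$, and put $q=a+b$. Assume that $X$ is defined by the first $p=n-\delta$ components of $F$. Choose generic affine maps $G_1,\dots,G_q\colon\C^{n+q}\to\C^{r+N}$, and set
\[
\tilde F(x,u)=F(x)+\sum_{i=1}^q u_iG_i(x,u).
\]
Let $\tilde X\subset\C^{n+q}$ be defined by the first $p$ components of $\tilde F$. For $\sigma\subset\{1,\dots,q\}$, let $N^\sigma$ be the part of degree $a+1$ of the quotient of $\cM\otimes_R\cO_{\tilde X,0}[\eta]$ by the forms
\[
\zeta\cdot\frac{\partial\tilde F}{\partial x_j}\ \ (1\le j\le n),\qquad
\zeta\cdot\frac{\partial\tilde F}{\partial u_i}\ \ (i\in\sigma),\qquad
u_i\,\zeta\cdot\frac{\partial\tilde F}{\partial u_i}\ \ (i\notin\sigma).
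\]

\begin{Proposition}\label{P:compl}
For every $\delta\ge1$, whenever the left side is defined,
\begin{equation}\label{e:compl}
I(\cM;F,X)=\sum_\sigma(-1)^{|\sigma|}\dim_\C N^\sigma .
\end{equation}
\end{Proposition}
\begin{proof}
Let $u_i,\theta_i$ be the additional coordinates on $T^*\C^{N+q}$. Extend scalars in $\cM$, and divide by $\theta_i$ for $i\in\sigma$ and by $u_i\theta_i$ for $i\notin\sigma$. The result $\cM^\sigma$ is CM of codimension $g+q$. It has the same values of $i-d$ as $\cM$, because the new equations have degree one. Put $\hat F=(\tilde F,u)$. Eliminating $\theta$ gives $N^\sigma=N_{a+1}(\cM^\sigma;\hat F,\tilde X)$.

We check that $I(\cM^\sigma;\hat F,\tilde X)$ is defined. At a point of intersection, $\theta_i=-\zeta\cdot\partial\tilde F/\partial u_i$, so $\zeta\ne0$. On $u=0$ the intersection is therefore contained in $(jF)^{-1}\Sigma\subset\{0\}$. Now consider a locus where exactly $m\ge1$ given $u_i$ are nonzero. There $(x,u,[\zeta])$ ranges over a manifold of dimension $n+m+r+N-1$, and it must satisfy conditions of codimension $p+g+n+m$ in the jet of $\tilde F$ and $[\zeta]$. These two numbers are equal by \eqref{e:delta}. Varying the $G_i$ produces every $1$--jet at such points, so by Sard's theorem the solutions are countable. Hence the intersection contains no curve through $0$.

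Since $\delta+q\ge a+b+1$, Corollary~\ref{C:len}(1) gives $I(\cM^\sigma;\hat F,\tilde X)=\dim_\C N^\sigma$.

As cycles, $\sum(-1)^{|\sigma|}[\cM^\sigma]=[\cM^*]$, where $\cM^*$ is obtained by dividing by all the $u_i$. In the complex which computes $I(\cM^*;\hat F,\tilde X)$, the Koszul factors on the $u_i$ restrict $\tilde X$ to $X$. The factors on $\theta_i+\zeta\cdot\partial\tilde F/\partial u_i$ eliminate $\theta$. What remains computes $I(\cM;F,X)$.
\end{proof}

\section{Sections of Arbitrary Hypersurfaces}\label{S:hyp}
Let $\cV=H^{-1}(0)\subset\C^N$ be a reduced hypersurface germ, with $N\ge2$. Let $\pi\colon Y\to U$ be a projective log resolution which is an isomorphism off $\cV$, and put $E=\pi^{-1}(\cV)_{\rm red}$. We call $\cV$ \emph{log homogeneous} if $\pi$ can be chosen so that $T_Y(-\log E)$ is generated by global sections.

\begin{Thm}\label{T:hyp}
There are ideals $I_d\subset R$, $d\geq0$, with $\Jac(H)I_d\subset I_{d+1}$, such that $\cM_H=\bigoplus_dI_d$, with $\xi_i$ acting as $\partial H/\partial y_i$, is CM with cycle $[C_H]$. Put $F=(\varphi,f_0)$.
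\begin{enumerate}
\item If $\delta\ge2N-4$, then $\cM_H$ has a Milnor module $\cN$, and
\[
\mu_{\varphi,\cV}(f_0)+\mu(\varphi)=\dim_\C(jF)^*\cN .
\]
\item The same holds for every $\delta\ge1$ if $N\le3$, or if $\cV$ is log homogeneous.
\item If $\delta\ge2N-2$, then
\[
\mu_{\varphi,\cV}(f_0)+\mu(\varphi)=\dim_\C N_{N-1}(\cM_H;F,X).
\]
For $X=\C^n$ this is the Jacobian formula \eqref{e:Jac}.
\item For every $\delta\ge1$, the number $\mu_{\varphi,\cV}(f_0)+\mu(\varphi)$ is given by \eqref{e:compl} for $\cM_H$, with $a=N-2$ and $b=N-1$.
\end{enumerate}
\end{Thm}

\begin{Remark}
The ideal $I_0$ is the multiplier ideal of $(1-\epsilon)\cV$. The construction below uses the relative logarithmic forms familiar from Steenbrink's work on limit Hodge structures. It is modeled on the birational descriptions of Hodge ideals \cite{MP} and of nearby cycles \cite{CM}. The $I_d$ should be compared with Saito's microlocal multiplier ideals \cite{S3}, but we need no such identification.
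\end{Remark}

\subsection{Vanishing for Relative Logarithmic Forms}
We write $H^q(Y,-)$ for the stalk at $0$ of $R^q\pi_*$. After shrinking $U$, the form $\vartheta=d\log(H\circ\pi)$ is a nowhere zero section of $\Omega^1_Y(\log E)$. Its kernel $T\subset T_Y(-\log E)$ is a bundle of rank $N-1$. Put $\Omega^m_H=\bigwedge^mT^*$. Then $\Omega_H^{N-1}=\omega_Y(E)$, and there are exact sequences
\begin{equation}\label{e:rel}
0\to\Omega_H^{m-1}\xrightarrow{\ \vartheta\wedge\ }\Omega^m_Y(\log E)\to\Omega^m_H\to0 .
\end{equation}

\begin{Lemma}\label{L:van}
Let $\cL$ be $\cO_Y$ or $\cO_Y(-E)$. Then $H^q(Y,\Omega^m_H\otimes\cL)=0$ for $m+q\ge N$. If $T_Y(-\log E)$ is globally generated, this group also vanishes for $q>m$.
\end{Lemma}
\begin{proof}
We use the local vanishing theorem
\begin{equation}\label{e:St}
H^q(Y,\Omega^m_Y(\log E)\otimes\cL)=0\qquad\text{for } m+q>N .
\end{equation}
For $\cO_Y(-E)$ it is due to Steenbrink \cite{St}, and for $\cO_Y$ to Saito; see \cite{MP}. In the analytic setting both cases follow from \cite{S2}. Indeed, let $\iota$ be the inclusion of $U\setminus\cV$ in $U$. The complexes $\mathbf R\pi_*(\Omega^m_Y(\log E)\otimes\cL)[N-m]$ are the graded de Rham complexes of the mixed Hodge modules $\iota_*\Q^H[N]$ and $\iota_!\Q^H[N]$, so they lie in degrees $\le0$.

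By \eqref{e:rel}, the sequence
\[
H^{q-1}(\Omega_H^{m+1}\otimes\cL)\to H^q(\Omega^m_H\otimes\cL)\to H^q(\Omega_Y^{m+1}(\log E)\otimes\cL)
\]
is exact. The first assertion follows by descending induction on $m$, starting from $\Omega_H^N=0$.

For the second we adapt an argument of Broer and Brion; see \cite{B2}. Choose an exact sequence of bundles $0\to\Omega^1_Y(\log E)\to\cO_Y^{N+s}\to Q\to0$ with $s\ge1$. Then $\omega_Y\otimes\det Q=\cO_Y(-E)$. Let $\PP(Q)$ be the bundle of rank one quotients, and write $E$ also for its pull-back to $\PP(Q)$. We have
\[
\cO(j)(-E)=\omega_{\PP(Q)}\otimes\cO(j+s).
\]
The bundle $\cO(1)$ is nef over $U$, and it is big over $U$ because $\pi$ is bimeromorphic. Also $E\sim_\Q E-\epsilon\,\pi^*\cV$, which is a normal crossing divisor with coefficients in $(0,1)$. Relative Kawamata--Viehweg vanishing \cite{Na}, without and with this boundary, gives $H^q(Y,S^jQ\otimes\cL)=0$ for $q>0$ and $j\geq 0$.

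The exact complex
\[
0\to\Omega^m_Y(\log E)\to\textstyle\bigwedge^m\cO_Y^{N+s}\to\bigwedge^{m-1}\cO_Y^{N+s}\otimes Q\to\dots\to S^mQ\to0
\]
now yields $H^q(\Omega_Y^m(\log E)\otimes\cL)=0$ for $q>m$. Ascending induction on $m$ in \eqref{e:rel} completes the proof.
\end{proof}

\subsection{The Module $\cM_H$}
\begin{proof}[Proof of Theorem~\ref{T:hyp}]
The map $d\pi\colon T\to\pi^*T_U=\bigoplus\cO_Y\xi_i$ defines a Koszul complex $K$ on $Y$. Its term in homological degree $d$, for $0\le d\le N-1$, is
\[
\omega_Y(E)\otimes\textstyle\bigwedge^dT\otimes_RA(-d)=\Omega_H^{N-1-d}\otimes_RA(-d).
\]

\emph{Degrees.} Let $D_d$ be the minimal free complex of $R$--modules representing $\mathbf R\Gamma(Y,\Omega_H^{N-1-d})$. By duality for $\pi$, its dual represents $\mathbf R\Gamma(Y,\Omega_H^d(-E))$. The top cohomological degree of a minimal complex carries nonzero cohomology. So Lemma~\ref{L:van} places $D_d$ in homological degrees $-d,\dots,N-1-d$. Moreover $D_{N-1}=R$.

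The complex $\mathbf R\Gamma(Y,K)$ is an iterated extension of the complexes $D_d\otimes_R A(-d)[d]$. It is therefore represented by a graded free complex in which $A(-d)$ appears in homological degree $i$ only if
\begin{equation}\label{e:deg}
0\le i\le N-1\qquad\text{and}\qquad-(N-2)\le i-d\le N-1 .
\end{equation}
If $T_Y(-\log E)$ is globally generated, the second part of the lemma gives in addition
\begin{equation}\label{e:deg2}
d-(N-1)\le i-d\le d .
\end{equation}

\emph{Support.} The homology of $K$ is supported on the pairs $(\tilde y,\xi)$ for which $\xi$ annihilates $d\pi(T_{\tilde y})$. Off $E$ these pairs give an open part of $C_H$.

Let $\tilde y$ lie in a stratum $E^\circ=\{z_1=\dots=z_m=0\}$ of $E$. The logarithmic field $z_1\partial/\partial z_1$ vanishes at $\tilde y$ as a tangent vector, while $\vartheta$ is nonzero on it. Hence $T_{\tilde y}$ maps onto the tangent space of $E^\circ$. The condition on $(\tilde y,\xi)$ thus says that $\pi^*\xi$ vanishes on this tangent space. The canonical $1$--form of $T^*U$ pulls back to zero on the set of such pairs, so their image is isotropic and has dimension at most $N$.

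The homology of $\mathbf R\Gamma(Y,K)$ is therefore supported in codimension $N-1$, and $C_H$ is the only component of that codimension. By \eqref{e:deg} and the acyclicity lemma, this complex resolves a CM module $\cM_H$ of codimension $N-1$. As $\cM_H$ is unmixed, it is supported on $C_H$ and has no $R$--torsion.

Outside a subset of codimension two in $U$, the map $\pi$ is an isomorphism and $dH\ne0$. There $K$ resolves $\cO_U[\tau]\,dy/H$, with $\xi_i$ acting as $\tau\,\partial H/\partial y_i$. So $\cM_H$ has cycle $[C_H]$, and by Hartogs' theorem it embeds in $R[\tau]$. This defines the ideals $I_d$.

\emph{The formulas.} By Lemma~\ref{L:hyp} and \eqref{e:deg}, we may apply Corollary~\ref{C:len}(1) and Proposition~\ref{P:compl} with $a=N-2$ and $b=N-1$. This gives (1), (4), and the first formula in (3). The log homogeneous case of (2) follows from \eqref{e:deg2}, which is \eqref{e:band} with $c=0$. For $N\le3$ only $\delta=1$ remains. Then $[\Sigma]$ is an effective divisor, and its structure sheaf is a Milnor module.

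It remains to prove \eqref{e:Jac}. Here $n\ge2N-2\ge N$. Put $h=H\circ f_0$, and consider the support of $\cM_H\otimes_R\cO_{\C^n,0}$ in $\C^n\times\C^N$. Over $h\ne0$ it has dimension $n+1$. Over $h^{-1}(0)\setminus\{0\}$ it has dimension at most $n$, by $a_H$ and transversality. Over $0$ it has dimension at most $N\le n$. So this module is again CM, and $h$ is a nonzerodivisor on it.

The kernel of $I_d\otimes_R\cO_{\C^n,0}\to I_d\,\cO_{\C^n,0}$ is killed by a power of $h$, so it is zero. Finally, $\xi\cdot\partial f_0/\partial x_j$ acts as multiplication by $\partial h/\partial x_j$. Hence $N_{N-1}$ is the quotient in \eqref{e:Jac}.
\end{proof}

\section{Vanishing Topology for Sections of Arbitrary Varieties}\label{S:var}
\subsection{L\^e--Greuel Numbers as Lengths}
Now let $\pi\colon Y\to U$ be any projective morphism from a complex manifold of pure dimension $\rho$. Let $K_Y$ be the Koszul complex of $d\pi\colon T_Y\to\pi^*T_U$, with terms $\Omega_Y^{\rho-d}\otimes_RA(-d)$. Put $P^l={}^pH^l(\mathbf R\pi_*\Q_Y[\rho])$. We use the following results of Saito \cite[\S2.3, 5.1.13, 5.3.1]{S1}.
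\begin{itemize}
\item Each $P^l$ underlies a pure Hodge module, which is a direct sum of Hodge modules with strict support.
\item If $\cM^l$ is the graded module of its Hodge filtration, with suitable indexing, then $\mathbf R\Gamma(Y,K_Y)\simeq\bigoplus_l\cM^l[-l]$.
\item The graded module of a Hodge module is CM of codimension $N$. Its cycle is the characteristic cycle.
\end{itemize}

Suppose that $H^q(Y,\Omega^m_Y)=0$ for $q>q(m)$. The $R$--dual of $\mathbf R\Gamma(Y,\Omega_Y^{\rho-d})$ is $\mathbf R\Gamma(Y,\Omega^d_Y)[\rho-N]$. The argument for \eqref{e:deg} therefore shows that the pairs occurring in any direct summand of $\cM^l$ satisfy
\begin{equation}\label{e:deg3}
l-q(\rho-d)\le i-d\le l+N-\rho+q(d).
\end{equation}

Let $IC_\alpha$ be the intersection complex of $\overline S_\alpha$.

\begin{Proposition}\label{P:IC}
Suppose that $\overline S_\alpha$ has codimension $c$, and a projective resolution with fibers of dimension at most $e$. Then there is a CM module with cycle $CC(IC_\alpha)$ in which $-e\le i-d\le c+e$. Hence $\lambda_j(IC_\alpha)$ is a single length \eqref{e:mm} for $j\ge c+2e-1$, and it is an alternating sum of lengths \eqref{e:compl} for every $j\ge1$.
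\end{Proposition}
\begin{proof}
For this resolution, $IC_\alpha$ is the summand of $P^0$ with strict support $\overline S_\alpha$. Apply \eqref{e:deg3} with $q(m)=e$. Then use Lemma~\ref{L:LG}, Corollary~\ref{C:len}(1) and Proposition~\ref{P:compl}.
\end{proof}

\subsection{Euler Characteristics and Betti Numbers}
The cycles $CC(IC_\alpha)$ are unitriangular with respect to the conormal varieties of the strata. So there are unique integers $a_{s\alpha}$ with
\[
CC({}^pH^s\Q_\cV)=\sum_\alpha a_{s\alpha}\,CC(IC_\alpha).
\]
For $S_\alpha\subset\cV$, put
\[
\nu_\alpha(f_0)=\sum_{j=1}^\delta(-1)^{\delta-j}\lambda_j(IC_\alpha).
\]
By Proposition~\ref{P:IC}, this is an alternating sum of lengths.

\begin{Thm}\label{T:var}
For every variety $\cV$ and every $\delta\ge1$,
\begin{equation}\label{e:chi}
\tilde\chi_{\varphi,\cV}(f_0)=-1+\sum_{s,\alpha}(-1)^{\delta-N+s}a_{s\alpha}\,\nu_\alpha(f_0).
\end{equation}
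Moreover, there are integers $\beta_s$, depending only on $\cV$ and $\delta$, such that
\begin{equation}\label{e:betti}
b_{\delta-N+s}(\cV_t)=\beta_s+\sum_\alpha a_{s\alpha}\,\nu_\alpha(f_0).
\end{equation}
\end{Thm}

\begin{Remark}
The $\beta_s$ can be read off from any one germ, such as a generic linear map. For general matrices, the shape of \eqref{e:betti} reflects Zach's bouquet decomposition \cite{Z1}. That paper asks for an analytic formula for the numbers of summands.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T:var}]
Put $\Gamma(K)=\mathbf R\Gamma(X_t,f_t^*K)$ and $\kappa=\delta-N$. Since $\lambda_j(P)$ is linear in $CC(P)$, formula \eqref{e:flag} gives
\begin{equation}\label{e:chiP}
(-1)^\kappa\chi\big(\Gamma({}^pH^s\Q_\cV)\big)=\sum_\alpha a_{s\alpha}\,\nu_\alpha(f_0).
\end{equation}
The alternating sum over $s$ yields \eqref{e:chi}.

Write $K_0$ for the stalk at $0$ of a complex $K$ constructible for $\{S_\alpha\}$. We claim that there is a natural map $K_0\to\Gamma(K)$ such that, for perverse $P$,
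\begin{enumerate}
\item[(i)] $H^i\Gamma(P)=0$ for $i>\kappa$;
\item[(ii)] $H^i(P_0)\to H^i\Gamma(P)$ is bijective for $i<\kappa$ and injective for $i=\kappa$.
\end{enumerate}
Lemma~\ref{L:LG}, applied to the flag $X^j$, gives (i). For (ii), view $X$ as $\{\varphi=0,\ u=0\}\subset\C^n\times\C^N$, and extend $f_0$ to the submersion $f_0(x)+u$. By Bertini's theorem, generic linear combinations of these $p+N$ equations give a flag of ICIS from the whole space down to $X$, with transversality off $0$ at each step. The cohomology of the whole ball is $K_0$. By Lemma~\ref{L:LG}, each step has relative cohomology in a degree $>\kappa$. This proves (ii).

Now take $K=\Q_\cV[s]$, and put $P={}^pH^0K$, $K'={}^p\tau_{\ge0}K$ and $K''={}^p\tau_{\ge1}K$. By (i), we have $H^{\kappa+s}(\cV_t)=H^\kappa\Gamma(K')$, and there is an exact sequence
\[
H^{\kappa-1}\Gamma(K'')\to H^\kappa\Gamma(P)\to H^\kappa\Gamma(K')\to H^\kappa\Gamma(K'')\to0 .
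\]
By (ii), $H^i\Gamma(K'')=H^i(K''_0)$ for $i\le\kappa$, and the first arrow has the same rank as $H^{\kappa-1}(K_0'')\to H^\kappa(P_0)$. So $b_{\kappa+s}(\cV_t)-\dim H^\kappa\Gamma(P)$ depends only on $\cV$, $\delta$ and $s$. By (i) and (ii), so does $\dim H^\kappa\Gamma(P)-(-1)^\kappa\chi(\Gamma(P))$. Now \eqref{e:betti} follows from \eqref{e:chiP}.
\end{proof}

\section{Matrix Singularities of All Sizes and Ranks}\label{S:mat}
Let $M=\C^N$ be the space of symmetric or skew-symmetric $m\times m$ matrices, or of general $m\times m'$ matrices with $m\le m'$. We stratify it by rank. Let $\cV_c$ be the variety of matrices of rank at most $m-c$, and assume $\cV_c\ne M$. For $c\le s\le m$, put
\[
Y_s=\{(W,y)\in\operatorname{Gr}(m-s,\C^m)\times M:\ \operatorname{Im}y\subset W\}.
\]
Let $\rho_s=\dim Y_s$. Let $P_s^l$ be the perverse sheaves of \S\ref{S:var} for the projection $\pi_s\colon Y_s\to M$.

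\begin{Thm}\label{T:mat}
The following hold for every size of matrices and on every ICIS of dimension $\delta\ge1$.
\begin{enumerate}
\item Let $\cV$ be the determinantal or Pfaffian hypersurface. More generally, let $\cV$ be any hypersurface which is the complement of the open orbit in a multiplicity-free representation of a connected reductive group. Then $\mu_{\varphi,\cV}(f_0)+\mu(\varphi)$ is a single length \eqref{e:mm}.
\item Each $\lambda_j(P^l_s)$ and each $\lambda_j(IC_\alpha)$ is a single length \eqref{e:mm}, and
\begin{equation}\label{e:mat}
\tilde\chi_{\varphi,\cV_c}(f_0)=-1+\sum_{s=c}^m\binom{s-1}{c-1}\sum_l\sum_{j=1}^\delta(-1)^{s-c+\rho_s+l+j-N}\lambda_j(P_s^l).
\end{equation}
\item For general matrices, let $\nu_s$ be the number $\nu_\alpha$ for the stratum of rank $m-s$. Then, with Gaussian binomial coefficients,
\[
\sum_jb_{\delta-j}\big((\cV_c)_t\big)\,z^j=\beta(z)+\sum_{s=c}^m\nu_s(f_0)\,z^{c^2+s(m'-m)}\binom{s-1}{c-1}_{z^2},
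\]
where the polynomial $\beta$ depends only on $m$, $m'$, $c$ and $\delta$.
\end{enumerate}
\end{Thm}

\begin{Remark}
For $2\times3$ matrices and $\delta=5$, we have $\nu_2=0$, since $f_t(X_t)$ misses the origin. So (3) separates the difference $b_3-b_2$ computed in \cite{DP}. The number $b_2$ is constant, as is known from \cite{Z1}, and $b_3-\nu_1$ is constant.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T:mat}]
A multiplicity-free representation is a spherical variety. It has a projective equivariant resolution which is smooth and toroidal, and is an isomorphism over the open orbit. On such a variety the boundary $E$ has normal crossings, and the Lie algebra generates $T_Y(-\log E)$ \cite{B1}. So $\cV$ is log homogeneous, and (1) follows from Theorem~\ref{T:hyp}(2).

For (2), we first show that
\begin{equation}\label{e:bott}
H^q(Y_s,\Omega^a_{Y_s})=0\qquad\text{for } q>a .
\end{equation}
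Let $W$ and $Q$ be the tautological sub- and quotient bundles on the Grassmannian, and put $w=m-s$. Then $Y_s$ is the total space of a bundle $\cA$, equal to $S^2W$, $\bigwedge^2W$ or $W^{\oplus m'}$. The sheaf $\Omega^a_{Y_s}$ is filtered by the pull-backs of $\Omega^b_{\rm Gr}\otimes\bigwedge^{a-b}\cA^*$ with $b\le a$. The symmetric and exterior powers of $\cA^*$ are polynomial functors of $W^*$. So it suffices to show that, for any partition $\gamma$, the bundle $\Omega^b_{\rm Gr}\otimes S_\gamma W^*$ has no cohomology above degree $b$.

By Cauchy's formula, this bundle is a sum of bundles $S_\alpha W^*\otimes S_{\mu'}Q^*$, where $|\mu|=b$ and $\alpha_{w+1-u}\ge-\mu_u$ for all $u$. By Bott's theorem \cite{W}, such a summand has cohomology in at most one degree. That degree is the number of pairs $(u,v)$ with
\[
\alpha_{w+1-u}-(w+1-u)<\mu'_v-(w+v).
\]
This inequality implies $(\mu_u-v)+(\mu'_v-u)+1>0$, which holds only for the $b$ boxes $(u,v)$ of $\mu$. This proves \eqref{e:bott}.

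With $q(a)=a$, the inequalities \eqref{e:deg3} become \eqref{e:band}, with $g=N$ and constant $N-\rho_s+l$. So Corollary~\ref{C:len}(2) and Lemma~\ref{L:LG} apply to $P_s^l$ and to its summands with strict support. These summands include the intersection complex of any nonempty stratum of rank $m-s$, since $\pi_s$ resolves its closure.

The fiber of $\pi_s$ over a matrix of rank $m-h$ is $\operatorname{Gr}(h-s,\C^h)$, with Euler characteristic $\binom hs$. The sum $\sum_{s\ge c}(-1)^{s-c}\binom{s-1}{c-1}\binom hs$ equals $1$ for $h\ge c$, and $0$ otherwise. Hence, as constructible functions,
\[
1_{\cV_c}=\sum_{s\ge c}\sum_l(-1)^{s-c+\rho_s+l}\binom{s-1}{c-1}\chi(P^l_s).
\]
Now \eqref{e:flag} gives \eqref{e:mat}.

For (3), the sheaf ${}^pH^{N-j}\C_{\cV_c}$ is dual to the de Rham complex of the local cohomology module $\mathcal H^j_{\cV_c}(\cO_M)$. By Raicu and Weyman \cite{RW}, the composition factors of this module are the intersection cohomology modules of the $\cV_s$ with $s\geq c$. The multiplicity for $\cV_s$ is the coefficient of $z^j$ in $z^{c^2+s(m'-m)}\binom{s-1}{c-1}_{z^2}$. Substituting this in \eqref{e:betti} gives (3).
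\end{proof}

\section{Hypersurfaces with No Milnor Module}\label{S:ex}
In this section $X=\C^n$ and $r=0$. Thus $\Sigma$ is the closure of $\{(y,L):H(y)\neq0,\ dH(y)\,L=0\}$, taken with its reduced structure.

Let $\omega$ be a general alternating $3$--form on $\C^{10}$. The $8\times8$ Pfaffians of $\omega_y=\omega(y,\cdot,\cdot)$ define Peskine's variety $\Pi\subset\PP^9$. It is smooth and irreducible of codimension $3$; see \cite{DFMR}. Ten general linear combinations $g_1,\dots,g_{10}$ of these quartics generate the ideal sheaf $\cI_\Pi$. Indeed, they have no common zero off $\Pi$, and they could fail to generate the conormal bundle only in codimension $8>\dim\Pi$.

\begin{Thm}\label{T:ex}
For $n\ge6$, the hypersurface in $\C^{n+14}$ defined by
\[
H=u_1g_1(y)+\dots+u_{10}g_{10}(y)+z_1^2+\dots+z_{n-6}^2
\]
has no Milnor module for source dimension $n$. In fact, no finitely generated $R[L]$--module with support $\Sigma$ and cycle $[\Sigma]$ is Cohen--Macaulay at the zero jet.
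\end{Thm}

\begin{Remark}
Together with Theorem~\ref{T:hyp}(1), this proves \eqref{e:n0}. The obstruction is also numerical, because the colength of a parameter ideal equals its multiplicity only on a CM module. So any module $\cN$ as in the theorem has $\dim_\C(jf_0)^*\cN>\mu_\cV(f_0)$ whenever $f_0$ is transverse off $0$ and $df_0(0)=0$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T:ex}]
\emph{Step 1: $H^1(\PP^9,\cI_\Pi^k(4k-2))\ne0$ for all $k\ge1$.}

Let $G\subset\operatorname{Gr}(2,\C^{10})$ be the scheme of planes $\ell$ with $\omega(\bigwedge^2\ell,\cdot)=0$. This is the congruence of lines studied in \cite{DFMR}. Let $\mathcal U$ be its tautological bundle. The $\PP^1$--bundle of lines in $\mathcal U$ is the projectivized kernel of the family of forms $\omega_y$ on $\C^{10}/y$.

Near a point of $\Pi$, this family is the sum of a nondegenerate form and a skew $3\times3$ matrix whose entries are local equations for $\Pi$. Hence the $\PP^1$--bundle is the blow-up of $\PP^9$ along $\Pi$. The Pfaffians are the Pl\"ucker coordinates of $\ker\omega_y$, so $\cI_\Pi(4)$ generates $\cO_G(1)$ on the blow-up. The bundle $\cO_{\PP^9}(-2)$ has zero direct image on $G$, and its first higher direct image is $\det\mathcal U=\cO_G(-1)$. Therefore
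\[
H^1(\PP^9,\cI_\Pi^k(4k-2))=H^0(G,\cO_G(k-1))\neq0 .
\]

\emph{Step 2: the singular locus.} Let $J=\Jac(H)$ and $U^\circ=\Spec R\setminus\{y=z=0\}$. Near a critical point in $U^\circ$, there are coordinates in which
\[
H=v_1t_1+v_2t_2+v_3t_3+\sum z_i^2 ,
\]
where the $t_i$ define the cone over $\Pi$. So $J$ defines a smooth subscheme $Z\subset U^\circ$ of codimension $n$. It comes from a vector bundle over the punctured cone, so its closure is an irreducible cone.

Let $\tilde U$ be the blow-up of $U^\circ$ along $Z$. Since $R$ is factorial and $Z$ is irreducible, $\operatorname{Pic}\tilde U$ is generated by $\cO(1)=J\cO_{\tilde U}$. For $k\ge1$,
\[
H^1(\tilde U,\cO(k))=H^1(U^\circ,J^k)=H^1_{(y,z)}(R/J^k)=H^1_{(y)}(R/J^k).
\]
Over the polynomial ring $\C[y,u,z]$, the last module is graded by degree in $u$ and in $z$. Its part of degree $(0,0)$ is
\[
H^1_{(y)}\big(\C[y]/(g_1,\dots,g_{10})^k\big)=\bigoplus_dH^1(\PP^9,\cI^k_\Pi(d)),
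\]
which is nonzero by Step 1. A nonzero graded module stays nonzero after tensoring with $R$. Hence
\begin{equation}\label{e:H1}
H^1(\tilde U,\cO(k))\ne0\qquad\text{for all } k\ge1 .
\end{equation}

\emph{Step 3: a small resolution of $\Sigma$.} The partial derivatives of $H$ define a surjection $\cO^N\to\cO(1)$ on $\tilde U$. Let $\tilde\Sigma$ be the vector bundle over $\tilde U$ of matrices $L$ whose columns lie in its kernel. It is cut out by $n$ sections of $\cO(1)$, and $\omega_{\tilde U}=\cO(1-n)$. So $\omega_{\tilde\Sigma}=\cO(1)$.

The map from $\tilde\Sigma$ to the part of $\Sigma$ over $U^\circ$ is proper and birational. Over $Z$, its fibers are the projectivized duals of the cokernel of the $n\times n$ matrix by which $L$ maps to the normal space of $Z$. It is thus an isomorphism over the open set $\Sigma^\circ$ obtained by removing the locus $y=z=0$ and the locus over $Z$ where this matrix has corank $\ge2$. The complement of $\Sigma^\circ$ has codimension $3$ in $\tilde\Sigma$, and codimension at least $4$ in $\Sigma$.

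By \eqref{e:H1}, for $k\geq1$ the graded $R[L]$--module $H^1(\tilde\Sigma,\cO(k))$ is nonzero in degree $0$. It therefore stays nonzero after localizing $R[L]$ at the zero jet, which we now do. As $\tilde\Sigma$ is regular, this module injects into $H^1(\Sigma^\circ,\cO(k))$. So
\begin{equation}\label{e:H1b}
H^1(\Sigma^\circ,\cO(k))\neq0\qquad\text{for all } k\ge1 .
\end{equation}

\emph{Step 4: conclusion.} Suppose that $\cN$ is CM with cycle $[\Sigma]$. Then it is a maximal CM $\cO_\Sigma$--module of rank one. On the regular scheme $\Sigma^\circ$ it is a line bundle, hence isomorphic to some $\cO(k)$. Its canonical dual $\operatorname{Hom}(\cN,\omega_\Sigma)$ is also maximal CM, and restricts to $\cO(1-k)$. So we may assume $k\ge1$.

Since $\cN$ has depth at least $4$ along $\Sigma\setminus\Sigma^\circ$,
\[
H^1(\Sigma^\circ,\cO(k))=H^2_{\Sigma\setminus\Sigma^\circ}(\cN)=0 .
\]
This contradicts \eqref{e:H1b}.
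\end{proof}

\begin{thebibliography}{DFMR}
\bibitem[BMM]{BMM} J. Brian\c con, Ph. Maisonobe, M. Merle, \emph{Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom}, Invent. Math. 117 (1994).
\bibitem[B1]{B1} M. Brion, \emph{Log homogeneous varieties}, Actas del XVI Coloquio Latinoamericano de \'Algebra (2007).
\bibitem[B2]{B2} M. Brion, \emph{Vanishing theorems for Dolbeault cohomology of log homogeneous varieties}, arXiv:0812.2658.
\bibitem[CNT]{CNT} M. Chardin, J. Na\'eliton, Q. H. Tran, \emph{Cohen--Macaulayness and canonical module of residual intersections}, arXiv:1701.08087.
\bibitem[CM]{CM} Q. Chen, M. Musta\c t\u a, \emph{A birational description of the minimal exponent}, arXiv:2502.07233.
\bibitem[D]{D} J. Damon, \emph{Higher multiplicities and almost free divisors and complete intersections}, Mem. Amer. Math. Soc. 589 (1996).
\bibitem[DM]{DM} J. Damon, D. Mond, \emph{$\mathcal A$--codimension and the vanishing topology of discriminants}, Invent. Math. 106 (1991).
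\bibitem[DP]{DP} J. Damon, B. Pike, \emph{Solvable groups, free divisors and nonisolated matrix singularities II: vanishing topology}, Geom. Topol. 18 (2014); arXiv:1201.1579.
\bibitem[DFMR]{DFMR} P. De Poi, D. Faenzi, E. Mezzetti, K. Ranestad, \emph{Fano congruences of index $3$ and alternating $3$--forms}, arXiv:1606.04715.
\bibitem[GGR]{GGR} T. Gaffney, N. Grulha, M. A. S. Ruas, \emph{The local Euler obstruction and topology of the stabilization of associated determinantal varieties}, Math. Z. 291 (2019).
\bibitem[GMac]{GMac} M. Goresky, R. MacPherson, \emph{Stratified Morse theory}, Springer (1988).
\bibitem[Go]{Go} V. Goryunov, \emph{Vanishing cycles of matrix singularities}, arXiv:1909.04725.
\bibitem[GM]{GM} V. Goryunov, D. Mond, \emph{Tjurina and Milnor numbers of matrix singularities}, J. London Math. Soc. 72 (2005).
\bibitem[Ha]{Ha} S. H. Hassanzadeh, \emph{Cohen--Macaulay residual intersections and their Castelnuovo--Mumford regularity}, arXiv:0905.4901.
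\bibitem[LNS]{LNS} L\^e D. T., J. J. Nu\~no-Ballesteros, J. Seade, \emph{On the topology of complex map-germs and a general L\^e--Greuel formula}, arXiv:2510.15825.
\bibitem[MP]{MP} M. Musta\c t\u a, M. Popa, \emph{Hodge ideals}, arXiv:1605.08088.
\bibitem[Na]{Na} N. Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, Adv. Stud. Pure Math. 10 (1987).
\bibitem[RW]{RW} C. Raicu, J. Weyman, \emph{Local cohomology with support in ideals of symmetric minors and Pfaffians}, J. London Math. Soc. 94 (2016).
\bibitem[S1]{S1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
\bibitem[S2]{S2} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[S3]{S3} M. Saito, \emph{Hodge ideals and microlocal $V$--filtration}, arXiv:1612.08667.
\bibitem[Sch]{Sch} J. Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Birkh\"auser (2003).
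\bibitem[Si]{Si} D. Siersma, \emph{Vanishing cycles and special fibres}, Lecture Notes in Math. 1462 (1991).
\bibitem[St]{St} J. H. M. Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque 130 (1985).
\bibitem[W]{W} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Univ. Press (2003).
\bibitem[Z1]{Z1} M. Zach, \emph{Bouquet decomposition for determinantal Milnor fibers}, arXiv:1804.02220.
\bibitem[Z2]{Z2} M. Zach, \emph{A generalization of Milnor's formula}, arXiv:2002.04009.
\bibitem[Z3]{Z3} M. Zach, \emph{Some L\^e--Greuel type formulae on stratified spaces}, arXiv:2411.02682.
\end{thebibliography}
\end{document}
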